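\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcounter{example}
\newenvironment{example}
 {\refstepcounter{example}\par\medskip\noindent{\bf Example \arabic{example}:}}
 {\hfill$\Box$\par\medskip}
\newenvironment{proof}[1]
 {\par\medskip\noindent{\bf Proof#1:}}
 {\hfill$\Box$\par\medskip}
\newcommand{\dfn}{\stackrel{\triangle}{=}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Rset}{\mathcal{R}}
\newcommand{\Jset}{\mathcal{J}}

\begin{document}

\title{Patterns of i.i.d.\ Sequences: Matching Entropy Bounds for Every Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block entropy of the \emph{pattern} of $n$ independent and identically
distributed (i.i.d.)\ symbols is bounded with no assumption on the alphabet size or
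on the letter probabilities. An explicit function of these probabilities is shown to
be an upper bound whose excess is at most $3n^{1/3}+O(\ln n)$, and an excess of order
$n^{1/3}$ does occur. A second expression gives the decrease from the i.i.d.\ entropy
to the pattern entropy within a factor of $3$, for every source and every $n$. The
smallest decrease possible when $L$ distinct letters are expected is then found. It is
$L\ln[L^{3/2}/(e\sqrt n)]+o(L)$ for $n^{1/3}\ll L\ll n$, and it changes from vanishing
to unbounded at $L\sim(9n/\ln n)^{1/3}$. Finally, the average and the worst case
minimax redundancies of patterns are both shown to be $\Theta(n^{1/3})$, which removes
the logarithmic factors from the known upper bounds.

{\bf Index Terms}: patterns, profiles, entropy, large alphabets, redundancy.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Patterns have been studied as a way to compress sequences over large or unknown
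alphabets (see, e.g., \cite{aberg97}, \cite{osz04}, \cite{shamirAvg}). To form the
pattern $\psi^n$ of a sequence $x^n$, number the distinct letters $1,2,\ldots$ as they
first appear, and replace each letter by its number, called its \emph{index}. Thus
$banana$ and $rococo$ both have the pattern $123232$. For an independent and identically
distributed (i.i.d.)\ sequence $X^n$ with pattern $\Psi^n$ and a parameter vector
$\theta$,\footnote{Entropies are in nats unless bits are specified.}
\begin{equation}
 \label{eq:decrease}
 H_\theta(\Psi^n)+\Delta_n=nH_\theta(X),\qquad \Delta_n\dfn H_\theta(X^n\mid\Psi^n).
\end{equation}
The \emph{decrease} $\Delta_n$ is the uncertainty about which letter stands behind
which index.

The pattern entropy \emph{rate} equals $H_\theta(X)$ \cite{gemelos06}, \cite{osvz06}.
The \emph{block} entropy was bounded by Shamir \cite{shamirI}, who divided the
probabilities into bins and counted permutations within bins. His upper and lower bounds
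use different grids, and letters with probabilities below $1/n^{1-\varepsilon}$ need
separate treatment. For $k$ letters the two bounds can differ by order $k$ or more.
Even the refined bounds of \cite{shamirII} for the uniform source on $n$ letters differ by
about $0.38n$ bits. It is also shown in \cite{shamirI} that
$\Delta_n\ge\frac32k\ln[k/(en^{1/3+\varepsilon/2})]$ when $k\ge n^{1/3+\varepsilon}$ and no
probability is too small.

Another route goes through the \emph{profile}, the multiset of letter counts. Its entropy
is $O(\sqrt n)$, so neglecting it costs at most that much. Hao and Orlitsky \cite{hao20}
determined the profile entropy up to logarithmic factors. For universal coding, the
minimax pattern redundancy is at least of order $n^{1/3}$ \cite{osz04}, \cite{ado12}. The
best upper bounds known to us are $O(n^{1/3}\ln^{4/3}n)$, due to Acharya et al.\
\cite{adjos13} on the average and to Tang \cite{tang22} in the worst case.

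This paper gives entropy bounds that hold for every source and use no bins. The first
pair is additive. It compares the profile to independent Poisson variables, and codes the
letters behind the indices in a random order. The random order is the device of
Radhakrishnan's entropy proof of Bregman's theorem \cite{radha97}, as developed in
\cite{linial14} and \cite{anari19}. The closest comparisons of this kind are the $\chi^2$
bounds for permutation mixtures in \cite{han24}, \cite{liang25}, and the approximations of
profile probabilities through permanents in \cite{acss21}. The second pair is
multiplicative, and is based on exchanging just two letters. Analogues of $\Delta_n$ for
particle channels were studied in \cite{rose16} and \cite{woo26}. The latter shows that
exchanges of two points give the leading term at low density. Here they are shown to give
the correct order for every source.

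Section~\ref{sec:prelim} sets the notation, and Section~\ref{sec:main} collects the
results. The additive bounds are proved in Section~\ref{sec:additive}, and the
multiplicative ones in Section~\ref{sec:mult}. Section~\ref{sec:range} applies both to
the range of the pattern entropy. Section~\ref{sec:redundancy} treats an unknown source.

\section{Preliminaries}
\label{sec:prelim}

A source is a probability vector $\theta_1\ge\theta_2\ge\cdots>0$ on $k\le\infty$ letters.
Let $N_i$ be the number of occurrences of letter $i$ in $X^n$, and let $\Phi_j$ be the
number of letters with $N_i=j$. The profile is $\Phi=(\Phi_1,\ldots,\Phi_n)$, and
$K=\sum_j\Phi_j$ is the number of distinct letters. Define
\begin{equation}
 \label{eq:mu}
 p_i(j)\dfn\binom nj\theta_i^j(1-\theta_i)^{n-j},\qquad
 \mu_j\dfn E\Phi_j=\sum_ip_i(j),\qquad L\dfn EK=\sum_j\mu_j .
\end{equation}
Sums over $j$ run over $1\le j\le n$ unless stated otherwise. Note that $\sum_jj\mu_j=n$.
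Patterns correspond to partitions of the $n$ positions into blocks. Hence a profile
$\phi$ is shared by
\begin{equation}
 \label{eq:count}
 M(\phi)=\frac{n!}{\prod_j(j!)^{\phi_j}\,\phi_j!}
\end{equation}
patterns, which are equally likely under every source.

Let $\Po_\lambda$ be the Poisson law with mean $\lambda$. Put $\gamma_0=0$ and
$\gamma_m\dfn\ln(m!\,e^m/m^m)$, so that $\max_\lambda\Po_\lambda(m)=e^{-\gamma_m}$. By
Stirling's formula \cite{robbins55},
\begin{equation}
 \label{eq:stirling}
 \frac1{12m+1}<\gamma_m-\frac12\ln(2\pi m)<\frac1{12m},\qquad
 \gamma_m\le1+\frac12\ln m\qquad(m\ge1).
\end{equation}
The counts $(N_i)$ are distributed as independent $\Po_{n\theta_i}$ variables conditioned
on having sum $n$, an event of probability $e^{-\gamma_n}$. In particular,
\begin{equation}
 \label{eq:binpo}
 p_i(j)=e^{\gamma_n}\Po_{n\theta_i}(j)\,\Po_{n-n\theta_i}(n-j)
 \le e^{\gamma_n-\gamma_{n-j}}\Po_{n\theta_i}(j).
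\end{equation}
Together with \eqref{eq:stirling}, this gives
\begin{equation}
 \label{eq:pbar}
 \bar p_j\dfn\max_ip_i(j)\le\sqrt{\frac{n}{2\pi j(n-j)}},\qquad 1\le j<n.
\end{equation}

For $0\le z\le1$, let
\begin{equation}
 \label{eq:g}
 g(z)\dfn1+\int_0^1\ln[u+(1-u)z]\,du=\frac{z\ln(1/z)}{1-z}.
\end{equation}
This function is increasing and concave, with $g(0)=0$ and $g(1)=1$. It satisfies
$g(z)\le\sqrt z$ and $g(z)\le z\ln(e/z)$. We also use $\ln(1+x)\le\sqrt x$ for $x\ge0$.
The additive bounds are expressed through
\begin{equation}
 \label{eq:F}
 F_n\dfn\ln n!-\sum_j\mu_j\ln\frac{j!\,\mu_j}{e},\qquad
 \Gamma_n\dfn\sum_j\sum_ip_i(j)\,g\!\left(\frac{p_i(j)}{\mu_j}\right).
\end{equation}

For the multiplicative bounds, sort the indices of the pattern by decreasing count,
breaking ties by first occurrence. Let $y_1\ge\cdots\ge y_K$ be their counts, and put
$y_{K+1}=0$. Let $A_t$ be the letter behind the $t$th sorted index. Let $\Rset_t$ be the
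set of all letters, observed or not, other than $A_1,\ldots,A_{t-1}$. Define
\begin{equation}
 \label{eq:S}
 Y_t\dfn\sum_{l\in\Rset_t}\left(\frac{\theta_l}{\theta_{A_t}}\right)^{y_t-N_l},\qquad
 S_n\dfn E\sum_{t=1}^K\ln Y_t .
\end{equation}
The term for $l$ is the factor by which the probability of $X^n$ changes when the letters
$A_t$ and $l$ are exchanged. The term for $l=A_t$ is $1$, so $Y_t\ge1$.

Finally, let $\delta_{il}\dfn|\sqrt{\theta_i}-\sqrt{\theta_l}|$. The \emph{ladder source}
on $k$ letters is the one for which $\sqrt{n\theta_i}$ takes the values $d,2d,\ldots,kd$,
where
\begin{equation}
 \label{eq:ladder}
 d^2=\frac{6n}{k(k+1)(2k+1)}\ge\frac n{k^3}.
\end{equation}

\section{The Main Results}
\label{sec:main}

For every source, including sources of infinite entropy, and every $n\ge27$,
\begin{equation}
 \label{eq:main1}
 F_n-\min\{L,\,3n^{1/3}\}-\frac12\ln n-5\;\le\;H_\theta(\Psi^n)\;\le\;F_n .
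\end{equation}
A single expression thus covers small, large and intermediate probabilities. None of the
terms $L$, $n^{1/3}$ and $\ln n$ can be reduced in order. The gap is also
$O(H_\theta(\Psi^n)^{1/3}+\ln n)$. Hence $F_n/H_\theta(\Psi^n)\to1$ along any sequence of
sources for which $H_\theta(\Psi^n)/\ln n\to\infty$.

The bounds in \eqref{eq:main1} give $\Delta_n$ to first order whenever
$\Delta_n\gg n^{1/3}$. Smaller decreases are covered by the second result. For every
source and every $n$,
\begin{equation}
 \label{eq:main2}
 S_n\;\le\;\Delta_n\;\le\;3S_n .
\end{equation}

Next, every source satisfies
\begin{equation}
 \label{eq:main3}
 \Delta_n\ge\frac32L\ln\frac{L}{e^{2/3}n^{1/3}}-\frac12\ln n-2 ,
\end{equation}
and this is attained up to $o(L)$ throughout $n^{1/3}\ll L\ll n$. For
$1\ll L\ll n^{1/3}$, the smallest decrease is $L\exp\{-(3+o(1))n/L^3\}$.

Lastly, there is one distribution $Q$ on patterns such that
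\begin{equation}
 \label{eq:main4}
 -\ln Q(\psi^n)\le-\ln P_\theta(\psi^n)+O(n^{1/3})
\end{equation}
uniformly over all sources and all patterns. This order is optimal.

\section{Bounds for All Alphabets}
\label{sec:additive}

\subsection{An Upper Bound}

\begin{theorem}
\label{thm:ub}
For every source and every $n\ge1$,
\begin{equation}
 F_n-H_\theta(\Psi^n)=D\Big(P_\Phi\,\Big\|\,\prod_j\Po_{\mu_j}\Big)\ge0 .
\end{equation}
\end{theorem}
Thus $F_n$ is the mean length of a code that describes each $\Phi_j$ as an independent
Poisson variable, and then specifies the pattern among those with the same profile.

\begin{proof}{}
By \eqref{eq:count},
\[
 H_\theta(\Psi^n)=H(\Phi)+\ln n!-\sum_j\big(\mu_j\ln j!+E\ln\Phi_j!\big).
\]
The divergence equals $-H(\Phi)+\sum_j(\mu_j-\mu_j\ln\mu_j+E\ln\Phi_j!)$. The sum of the
two expressions is $F_n$.
\end{proof}

\subsection{A Lower Bound}

\begin{theorem}
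\label{thm:lb}
For every source and every $n\ge1$,
\begin{equation}
 \label{eq:lb}
 H_\theta(\Psi^n)\ge F_n-\Gamma_n-\frac12\ln n-5 .
\end{equation}
\end{theorem}
The ratio $p_i(j)/\mu_j$ in $\Gamma_n$ is the share of letter $i$ among the letters
expected to occur $j$ times. A letter therefore contributes little to $\Gamma_n$ if many
other letters have similar counts. The term $\frac12\ln n$ is needed. For the uniform
source with $n$ fixed and $k\to\infty$, both $H_\theta(\Psi^n)$ and $\Gamma_n$ tend to $0$,
while $F_n\to\gamma_n$.

\begin{proof}{}
The proof rewrites $nH_\theta(X)-F_n$, and then compares it to the length of a code for
$X^n$ given $\Psi^n$. For $k=1$ we have $F_n=1$, and there is nothing to prove. Assume
first that $2\le k<\infty$, and define
\[
 G\dfn\sum_i\sum_jp_i(j)\ln\frac{\mu_j}{p_i(j)},\qquad
 Z\dfn\sum_ip_i(0)\ln\frac1{p_i(0)},\qquad
 T\dfn\sum_iH(N_i)-H(N_1,\ldots,N_k).
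\]
The quantity $T$ is the divergence of the law of the counts from the product of its
marginals. It is at most the divergence from any other product law. Choosing
$\prod_i\Po_{n\theta_i}$ gives $0\le T\le\gamma_n$. Sequences with equal counts are equally
likely, so $nH_\theta(X)=H(N_1,\ldots,N_k)+\ln n!-\sum_j\mu_j\ln j!$. It follows that
$nH_\theta(X)-F_n=G+Z-L-T$, and by \eqref{eq:decrease},
\begin{equation}
 \label{eq:gapid}
 F_n-H_\theta(\Psi^n)=\Delta_n-(G+Z-L)+T .
\end{equation}

Give each letter $i$ an independent mark $U_i$, uniform on $(0,1)$. Reveal, for each index
of the pattern, the mark of the letter behind it. Given $\Psi^n$, the revealed list is
independent of $X^n$, so conditioning on it does not change $\Delta_n$. Now code the
letters behind the indices in decreasing order of marks. Call a letter \emph{free} if it
has not been coded yet. At an index with count $j$ and mark $u$, assign each free letter
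$l$ a probability proportional to
\[
 w_l\dfn\frac{p_l(j)}{a_l},\qquad a_l\dfn u+(1-u)z_{lj},\qquad
 z_{lj}\dfn(1-\theta_l)^{n-j}.
\]
The mean total length of this code is at least $\Delta_n$.

Condition on $N_i=j\ge1$ and $U_i=u$, and consider the step at which $i$ is coded. A letter
$l\ne i$ is free at this step exactly when $N_l=0$ or $U_l<u$. Since
\[
 P(N_l=0\mid N_i=j)=\left(1-\frac{\theta_l}{1-\theta_i}\right)^{n-j}\le z_{lj},
\]
this has probability at most $a_l$. With $y\dfn p_i(j)/\mu_j$, the conditional mean length
of the step is
\begin{align*}
 E\ln\frac{\sum_{l\text{ free}}w_l}{w_i}
 &\stackrel{(a)}{\le}\ln\frac{w_i+\sum_{l\ne i}p_l(j)}{w_i}
 =\ln\frac1y+\ln a_i+\ln\left(\frac y{a_i}+1-y\right)\\
 &\stackrel{(b)}{\le}\ln\frac1y+\ln a_i+\ln\frac{u+(1-u)y}{u},
\end{align*}
where $(a)$ is Jensen's inequality and $(b)$ uses $a_i\ge u$. By \eqref{eq:g}, the integral
of the last expression over $u$ is $\ln(1/y)+g(z_{ij})-1+g(y)$. Multiplying by $p_i(j)$ and
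summing,
\begin{equation}
 \label{eq:code}
 \Delta_n\le G-L+\Gamma_n+\sum_i\sum_jp_i(j)\,g(z_{ij}).
\end{equation}
\begin{lemma}
\label{lem:zero}
$\sum_i\sum_jp_i(j)\,g(z_{ij})\le Z+4$.
\end{lemma}
Lemma~\ref{lem:zero} is proved in \ref{ap:zero}. Substituting it and \eqref{eq:code} in
\eqref{eq:gapid} gives $F_n-H_\theta(\Psi^n)\le\Gamma_n+4+\gamma_n$, and \eqref{eq:lb}
follows from \eqref{eq:stirling}.

If $k=\infty$, merge all letters after the $m$th into one letter. This changes the pattern
with probability at most $n\sum_{i>m}\theta_i$. The merged letter, and the letters it
replaces, contribute at most that amount to each $\mu_j$ and to $\Gamma_n$. Hence all terms
of \eqref{eq:lb} converge as $m\to\infty$, and the inequality passes to the limit.
\end{proof}

\subsection{The Gap Between the Bounds}

\begin{theorem}
\label{thm:gap}
I. Every source satisfies $\Gamma_n\le L$ and
$\Gamma_n\le6H_\theta(\Psi^n)^{1/3}+\ln n+2$. If $n\ge27$, then also
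$\Gamma_n\le3n^{1/3}$.\\
II. For $1\le k\le n^{1/3}/2$, the ladder source on $k$ letters satisfies
$F_n-H_\theta(\Psi^n)\ge0.9k$.
\end{theorem}
Theorems~\ref{thm:ub}--\ref{thm:gap} establish \eqref{eq:main1}, and show that
$\sup_\theta[F_n-H_\theta(\Psi^n)]=\Theta(n^{1/3})$.

\begin{proof}{}
The bound $\Gamma_n\le L$ holds because $g\le1$. Let $\Gamma^{(j)}$ be the $j$th term of
$\Gamma_n$. For $0<a\le1$,
\begin{equation}
 \label{eq:gammaj}
 \Gamma^{(j)}\stackrel{(a)}{\le}\mu_j\,g\!\left(\frac{\bar p_j}{\mu_j}\right)
 \le\bar p_j\ln\frac{e\mu_j}{\bar p_j}
 \stackrel{(b)}{\le}a\mu_j+\bar p_j\ln\frac1a ,
\end{equation}
where $(a)$ holds since $g$ increases, and $(b)$ is $\ln x\le x-1$ at $x=a\mu_j/\bar p_j$.
We take $a=\min\{1,j/J\}$, and use
\[
 \sum_{j<J}j^{-1/2}\ln\frac Jj\le\int_0^Jx^{-1/2}\ln\frac Jx\,dx=4\sqrt J .
\]
If $n\ge27$, let $J=n^{2/3}\le n/3$. By \eqref{eq:pbar}, $\bar p_j\le\sqrt{3/(4\pi j)}$ for
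$j<J$. Thus $\Gamma_n\le n/J+4\sqrt{3J/(4\pi)}\le3n^{1/3}$.

For the remaining bound, let $n'\dfn\sum_{2\le j\le n/2}j\mu_j$. For $j\le n/2$,
\eqref{eq:pbar} gives $\bar p_j\le1/\sqrt{\pi j}$. With $J=(n')^{2/3}$, the terms with
$2\le j\le n/2$ therefore total at most $(1+4/\sqrt\pi)(n')^{1/3}$. The terms with $j>n/2$
total at most $1$, because at most one letter occurs that often. Taking $a=1/n$ in
\eqref{eq:gammaj} gives $\Gamma^{(1)}\le1+\ln n$. Part~I now follows from the next lemma,
proved in \ref{ap:mid}, since $(1+4/\sqrt\pi)(4/\ln2)^{1/3}<6$.
\begin{lemma}
\label{lem:mid}
$H_\theta(\Psi^n)\ge\frac14n'\ln2$.
\end{lemma}

For Part~II, \eqref{eq:gapid} gives $F_n-H_\theta(\Psi^n)\ge L-G-Z$. Using
$\ln(1+x)\le\sqrt x$,
\[
 G\le\sum_{i\ne l}\sum_j\sqrt{p_i(j)p_l(j)}
 \le\sum_{i\ne l}\left(\sqrt{\theta_i\theta_l}+\sqrt{(1-\theta_i)(1-\theta_l)}\right)^n
 \le\sum_{i\ne l}e^{-n\delta_{il}^2/2}.
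\]
By \eqref{eq:ladder}, $d^2\ge8$. Hence $G\le2k\sum_{m\ge1}e^{-4m^2}<0.04k$. Also,
\[
 k-L+Z\le\sum_i\left[p_i(0)+\sqrt{p_i(0)}\right]
 \le\sum_{m\ge1}\left(e^{-8m^2}+e^{-4m^2}\right)<0.02 .
\]
Thus $L-G-Z\ge0.96k-0.02\ge0.9k$.
\end{proof}

\begin{example}
Let $\theta_i\le\Lambda/n$ for all $i$, where $\Lambda\le n$. For $j\ge\Lambda$, $\bar p_j$
is at most the binomial probability of $j$ with parameter $\Lambda/n$. Hence
$\sum_j\bar p_j\le\Lambda+1$, and \eqref{eq:gammaj} with $a=1/n$ gives
$\Gamma_n\le1+(\Lambda+1)\ln n$. For bounded $\Lambda$, it follows that
$H_\theta(\Psi^n)=F_n-O(\ln n)$, however the probabilities are arranged. In this region
the bounds of \cite{shamirI}, \cite{shamirII} can differ by order $n$.
\end{example}

\section{Bounds on the Entropy Decrease}
\label{sec:mult}

When the letter probabilities are well separated, $\Delta_n$ can be much smaller than the
gap in \eqref{eq:main1}. The next bounds have no additive term.

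\begin{theorem}
\label{thm:mult}
For every source and every $n\ge1$, $\;S_n\le\Delta_n\le3S_n$.
\end{theorem}
The decrease is defined through all assignments of letters to indices, but $S_n$ involves
only exchanges of two letters. The lower bound is an equality for uniform sources, for
$k=2$, and for $n=1$.

\begin{proof}{}
Given $\Psi^n$, the sequence $X^n$ and the list $A_1,\ldots,A_K$ determine each other. By
the chain rule, $\Delta_n$ is the mean of the sum of the entropies of $A_t$ given $\Psi^n$
and $A_1,\ldots,A_{t-1}$.

For the lower bound, fix the pattern, $t$, and $A_1,\ldots,A_{t-1}$, and let $P$ be the
conditional law. For $i,l\in\Rset_t$, exchanging the letters $i$ and $l$ maps
$\{A_t=i\}$ one-to-one onto $\{A_t=l\}$. It multiplies the probability of a sequence by
$(\theta_l/\theta_i)^{y_t-N_l}$. Therefore
\[
 P(A_t=i)\,E[Y_t\mid A_t=i]=\sum_{l\in\Rset_t}P(A_t=l)=1 .
\]
By Jensen's inequality, $-\ln P(A_t=i)\ge E[\ln Y_t\mid A_t=i]$. Averaging and summing
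over $t$ gives $\Delta_n\ge S_n$.

For the upper bound, we construct a code for $A_1,\ldots,A_K$ given $\Psi^n$ whose length
is at most $3\sum_t\ln Y_t$ for every sequence. At step $t$, list $\Rset_t$ as
$l_1<l_2<\cdots$, so that the probabilities do not increase. If $\Rset_t$ has only one
letter, the step has length $0$. Otherwise, put
\[
 \rho\dfn\left(\frac{\theta_{l_1}}{\theta_{l_2}}\right)^{y_t-y_{t+1}}\ge1,\qquad
 w_1\dfn1,\qquad w_m\dfn\frac2{(\rho+m-1)^3}\quad(m\ge2),
\]
and assign $l_m$ a probability proportional to $w_m$. The normalizing sum is at most
$1+\omega$, where
\begin{equation}
 \label{eq:omega}
 \omega\dfn2\sum_{m\ge1}(\rho+m)^{-3}\le\min\left\{\frac1\rho,\;\sqrt2-1\right\}.
\end{equation}
The first bound follows by comparison with an integral. The second holds since
$2(\zeta(3)-1)<0.405$. Call step $t$ a \emph{hit} if $A_t=l_1$, and a \emph{miss}
otherwise. There are three cases.

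\begin{enumerate}
\item Step $t$ is a miss, with $A_t=l_m$. Each of $l_2,\ldots,l_m$ contributes at least $1$
to $Y_t$. Since $N_{l_1}\le y_{t+1}$, the letter $l_1$ contributes at least $\rho$. Thus
$Y_t\ge\rho+m-1$, and by \eqref{eq:omega} the length is at most $3\ln Y_t-\frac12\ln2$.
\item Step $t$ is a hit, and step $t+1$ is a miss. The length is at most
$\ln(1+\omega)\le\frac12\ln2$, which is covered by the term $-\frac12\ln2$ of step $t+1$.
\item Step $t$ is a hit, and either $t=K$ or step $t+1$ is a hit. Then $N_{l_2}=y_{t+1}$, so
$l_2$ contributes $1/\rho$ to $Y_t$. The length is at most $\ln(1+1/\rho)\le\ln Y_t$.
\end{enumerate}
The total length is thus at most $3\sum_t\ln Y_t$, and its mean is at least $\Delta_n$.
\end{proof}

For well separated letters, Theorem~\ref{thm:mult} yields bounds in closed form.
\begin{corollary}
\label{cor:pairs}
Let $\mathcal I$ be the set of $i<k$ with $\theta_{i+1}\ge1/n$ and
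$\delta_{i,i+1}^2\le1/2$. Then,
\begin{equation}
 \label{eq:pairs}
 \frac15\sum_{i\in\mathcal I}\big(1-\delta_{i,i+1}^2\big)^ne^{-3\sqrt n\,\delta_{i,i+1}}
 \le\Delta_n\le3\sum_{i<l}\big(1-\delta_{il}^2\big)^n .
\end{equation}
\end{corollary}
The proof is in \ref{ap:pairs}.

\section{Entropy Range}
\label{sec:range}

We now ask how small the decrease can be when only the size of the source is known.
Letters of negligible probability increase $k$ without any effect on the sample. We
therefore measure size by $L$, which makes a lower limit on the probabilities unnecessary.
Let $\Delta^*_n(\nu)$ be the infimum of $\Delta_n$ over all sources with $L\ge\nu$.

\begin{theorem}
\label{thm:range}
I. Every source satisfies \eqref{eq:main3} for every $n\ge1$.\\
II. As $n,\nu\to\infty$,
\begin{equation}
 \label{eq:range}
 \Delta_n^*(\nu)=
 \begin{cases}
  \nu\exp\left\{-(3+o(1))\,n/\nu^3\right\}, & \text{if }\nu=o(n^{1/3}),\\[2pt]
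  \Theta(\nu), & \text{if }\nu=\Theta(n^{1/3}),\\[2pt]
  \nu\ln\dfrac{\nu^{3/2}}{e\sqrt n}+o(\nu), & \text{if }\nu/n^{1/3}\to\infty\text{ and }\nu=o(n),\\[8pt]
  \nu\ln n+O(n), & \text{if }\nu/n\to c\in(0,1).
 \end{cases}
\end{equation}
\end{theorem}
Part~I improves \cite[Theorem~5]{shamirI} by removing its hypotheses and its factor
$n^{\varepsilon/2}$, and by reducing $e$ to $e^{2/3}$. The main term of \eqref{eq:main3},
with $k$ in place of $L$, appears in \cite{shamirITW} for bounded probabilities. There it is
multiplied by $1-\varepsilon$, which leaves the term linear in $k$ undetermined. The third
case of \eqref{eq:range} shows that $e^{2/3}$ is optimal.

The first case locates the point at which a decrease becomes unavoidable. For
$\nu=t(n/\ln n)^{1/3}$ it gives $\Delta_n^*(\nu)=n^{1/3-3/t^3+o(1)}$. This tends to $0$ if
$t^3<9$, and to infinity if $t^3>9$.

\begin{proof}{}
If $H_\theta(X)=\infty$, then $\Delta_n=\infty$, so assume that $H_\theta(X)$ is finite. Let
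\[
 W\dfn\sum_j\mu_j\ln\big(\sqrt{2\pi j}\,\mu_j\big),\qquad
 \Xi\dfn\sum_iE\frac1{N_i+1}.
\]
\begin{lemma}
\label{lem:W}
$W-L/2-\gamma_n-1\le nH_\theta(X)-F_n\le W-L/2-\gamma_n+\Xi$.
\end{lemma}
Lemma~\ref{lem:W} is proved in \ref{ap:W}. For $s>0$, the weights
$w_j=e^{-sj}/\sqrt{2\pi j}$ have sum at most
$\int_0^\infty e^{-sx}(2\pi x)^{-1/2}dx=(2s)^{-1/2}$. By the log-sum inequality, with
$s=L/(2n)$,
\[
 W=\sum_j\mu_j\ln\frac{\mu_j}{w_j}-sn\ge L\ln\big(L\sqrt{2s}\big)-sn
 =L\ln\frac{L^{3/2}}{\sqrt n}-\frac L2 .
\]
Theorem~\ref{thm:ub} gives $\Delta_n\ge nH_\theta(X)-F_n$, and Part~I follows.

The right side of \eqref{eq:main3} increases in $L$ for $L\ge n^{1/3}$. This proves the
lower bounds in the last two cases of \eqref{eq:range}. The upper bound in the third case
uses the following lemma, proved in \ref{ap:normal}.
\begin{lemma}
\label{lem:normal}
If $\nu/n^{1/3}\to\infty$ and $\nu=o(n)$, then for large $n$ there are sources with
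$L=\nu$, $\Xi=o(\nu)$, and $W\le\nu\ln(\nu^{3/2}/\sqrt n)-\nu/2+\gamma_n+o(\nu)$.
\end{lemma}
By \eqref{eq:main1}, these sources have $\Delta_n=nH_\theta(X)-F_n+o(\nu)$, and
Lemma~\ref{lem:W} completes the third case.

In the fourth case, take the uniform source on the smallest number $k$ of letters for which
$L\ge\nu$. Adding a letter increases $L=k[1-(1-1/k)^n]$ by at most $1$, so $L\le\nu+1$. Since
$L\ge n-\binom n2/k$, we have $k=O(n)$. Hence $\Delta_n\le L\ln k=\nu\ln n+O(n)$.

For the upper bounds in the first two cases, use the ladder source. It satisfies
$k-L\le\sum_{m\ge1}e^{-m^2d^2}$ and, by Corollary~\ref{cor:pairs},
$\Delta_n\le3k\sum_{m\ge1}e^{-m^2d^2}$. In the first case take $k=\lceil\nu\rceil+1$, so that
$d^2=(3+o(1))n/\nu^3\to\infty$. In the second take $k=\lceil2\nu\rceil$, so that
$d=\Theta(1)$. In both cases $L\ge\nu$ for large $n$, and the stated upper bounds follow.

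For the corresponding lower bounds, fix $0<\eta<1/3$ and take any source with $L\ge\nu$.
Let $k'$ be the number of letters with $\theta_i\ge1/n$.

Suppose first that $k'\le(1-\eta)\nu$. The other letters contribute at least $\eta\nu$ to
$L$, so their values $n\theta_i$ sum to at least $\eta\nu$. Each has
$p_i(1)\ge n\theta_i/e$, and thus $\mu_1\ge\eta\nu/e$. Letters with equal counts contribute
terms equal to $1$ in \eqref{eq:S}. Therefore
\[
 \Delta_n\ge S_n\ge E\ln\Phi_1!\ge(\eta\nu/e-1)\ln2,
\]
which suffices in both cases.

Suppose next that $k'>(1-\eta)\nu$, and put $d^2=3n/[(1-3\eta)\nu]^3$. If $m$ of the gaps
$\sqrt n\,\delta_{i,i+1}$ with $i<k'$ exceed $d$, then
\[
 n=\sum_in\theta_i\ge d^2(1^2+\cdots+m^2)\ge d^2m^3/3 .
\]
Hence $m\le(1-3\eta)\nu$, and at least $2\eta\nu-1$ of these gaps do not exceed $d$. Since
$d^2/n\to0$, Corollary~\ref{cor:pairs} gives, for large $n$,
\[
 \Delta_n\ge\frac{\eta\nu}5\left(1-\frac{d^2}n\right)^ne^{-3d}.
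\]
This is of order $\nu$ when $d=\Theta(1)$, and equals $\nu e^{-(1+o(1))d^2}$ when
$d\to\infty$. Letting $\eta\to0$ completes the first case.
\end{proof}

\section{The Cost of an Unknown Source}
\label{sec:redundancy}

The code behind $F_n$ uses $\theta$. If $\theta$ is unknown, the price paid over the pattern
entropy is measured by the average and the worst case minimax redundancies,
\[
 \bar R_n\dfn\inf_Q\sup_\theta E\ln\frac{P_\theta(\Psi^n)}{Q(\Psi^n)},\qquad
 \hat R_n\dfn\inf_Q\sup_\theta\max_{\psi^n}\ln\frac{P_\theta(\psi^n)}{Q(\psi^n)} .
\]
Clearly $\bar R_n\le\hat R_n$.

\begin{theorem}
\label{thm:red}
$\hat R_n=O(n^{1/3})$. Consequently, both $\bar R_n$ and $\hat R_n$ are $\Theta(n^{1/3})$.
\end{theorem}
The second statement uses the result of \cite{ado12} that $\bar R_n$ is at least
$0.3n^{1/3}$ bits for large $n$. The gap in \eqref{eq:main1} is thus of the same order as
the unavoidable cost of not knowing the source.

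Poisson sampling and bins of quadratically spaced probabilities are standard for this
problem \cite{ado12}, \cite{adjos13}, \cite{shamirAvg}. The logarithmic factors are removed
by charging each bin according to the number of letters in it, independently of $n$. This is
done by covering the laws in a bin with mixtures of a few fixed laws, which is related to the
use of low nonnegative rank in \cite{acss21}.

\begin{proof}{}
By Shtarkov's formula \cite{shtarkov87}, $e^{\hat R_n}=\sum_{\psi^n}\sup_\theta P_\theta(\psi^n)$.
Patterns with the same profile are equally likely, so this equals
$\sum_\phi\sup_\theta P_\theta(\Phi=\phi)$. Replace the counts by independent Poisson
variables with means $\lambda_i=n\theta_i$. This divides the probability of each profile
with $\sum_jj\phi_j=n$ by $e^{\gamma_n}$.

Put letter $i$ in bin $b\ge0$ if $b^2\le\lambda_i<(b+1)^2$, and let $c_b$ be the number of
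letters in bin $b$. Then $\sum_{b\ge1}b^2c_b\le n$. For $b\ge1$, let $\Sigma(b,c)$ be the sum
over all profiles of the supremum of their probability, over all choices of $c$ means in bin
$b$. In particular, $\Sigma(b,0)=1$. Define $\Sigma_0$ in the same way for bin $0$, allowing
any number of means with sum at most $n$, and summing only over profiles with
$\sum_jj\phi_j\le n$. The profile is the sum of the independent profiles of the bins. Hence
\begin{equation}
 \label{eq:sht}
 e^{\hat R_n}\le e^{\gamma_n}\,\Sigma_0
 \sum_{(c_b):\,\sum_{b\ge1}b^2c_b\le n}\;\prod_{b\ge1}\Sigma(b,c_b).
\end{equation}
\begin{lemma}
\label{lem:bin}
We have $\ln\Sigma_0=O(\ln^2n)$. For all $b,c\ge1$,
\[
 \ln\Sigma(b,c)\le2+(17\ln c+37)\ln(c+1).
\]
\end{lemma}
Lemma~\ref{lem:bin} is proved in \ref{ap:bin}. It gives $\ln\Sigma(b,c)\le Cc^{1/4}$ for an
absolute constant $C$. Multiply each term of the sum in \eqref{eq:sht} by
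$\exp\{n^{-2/3}(n-\sum_{b\ge1}b^2c_b)\}\ge1$, and drop the constraint. This yields
\[
 \hat R_n\le O(\ln^2n)+n^{1/3}+\sum_{b\ge1}f\!\left(\frac b{n^{1/3}}\right),\qquad
 f(x)\dfn\ln\sum_{c\ge0}e^{Cc^{1/4}-x^2c}.
\]
The function $f$ is positive and decreasing, so the sum over $b$ is at most
$n^{1/3}\int_0^\infty f(x)\,dx$. For $x\le1$, the bound $Cc^{1/4}\le x^2c/2+C'x^{-2/3}$, with
$C'$ depending only on $C$, shows that $f(x)=O(x^{-2/3})$. For $x\ge1$,
\[
 f(x)\le e^{1-x^2}\sum_{c\ge1}e^{Cc^{1/4}-c}=O\big(e^{-x^2}\big).
\]
The integral is therefore finite.
\end{proof}

\section{Summary and Conclusions}

Two pairs of bounds were derived for the pattern entropy of an arbitrary discrete i.i.d.\
source. One gives the entropy within $O(n^{1/3})$ through the expected profile. The other
gives the decrease from the i.i.d.\ entropy within a factor of $3$ through exchanges of two
letters. Together they determine how small the decrease can be for a given expected number
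of distinct letters. The order $n^{1/3}$ was also shown to be the exact order of the minimax
pattern redundancy.

Some questions remain. The order of the gap in \eqref{eq:main1} is optimal for $F_n$, but we
have not shown that no other explicit expression does better. When $L=\Theta(n^{1/3})$, the
smallest decrease is found only up to a constant factor. The same is true of the redundancy,
and the factor $3$ in \eqref{eq:main2} is not claimed to be the best possible.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}

\section{--~~Proof of Lemma~\ref{lem:zero}}
\label{ap:zero}

Since $z_{i0}=p_i(0)$, \eqref{eq:g} gives $Z=\sum_i\sum_jp_i(j)g(z_{i0})$. It is therefore
enough to show that
\[
 e_i\dfn\sum_jp_i(j)\,[g(z_{ij})-g(z_{i0})]\le4\theta_i .
\]
This is clear for $\theta_i>1/4$, because $e_i\le1$. Let $\theta_i\le1/4$. Concavity and
$g(0)=0$ give $g(z_{ij})\le(1-\theta_i)^{-j}g(z_{i0})$. Also,
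$g(z_{i0})\le\sqrt{z_{i0}}\le e^{-n\theta_i/2}$. Hence
\begin{align*}
 e_i&\le e^{-n\theta_i/2}\left[E(1-\theta_i)^{-N_i}-1\right]
 =e^{-n\theta_i/2}\left[\left(1+\frac{\theta_i^2}{1-\theta_i}\right)^n-1\right]\\
 &\stackrel{(a)}{\le}\frac43n\theta_i^2\,e^{-n\theta_i/6}
 \stackrel{(b)}{\le}\frac8e\,\theta_i<4\theta_i .
\end{align*}
Step $(a)$ uses $e^v-1\le ve^v$ with
$v=n\theta_i^2/(1-\theta_i)\le\frac43n\theta_i^2\le n\theta_i/3$. Step $(b)$ uses
$xe^{-x/6}\le6/e$. \hfill$\Box$

\section{--~~Proof of Lemma~\ref{lem:mid}}
\label{ap:mid}

Fix a profile $\phi$, and call a block \emph{medium} if its size is in $[2,n/2]$. Let $m$ be
the total size of the medium blocks. Since $H_\theta(\Psi^n)\ge E\ln M(\Phi)$, it suffices to
show that $M(\phi)\ge2^{m/4}$. Assume $m>0$, and let $j^*$ be the largest medium size.

If $m<2j^*$, only one block has size $j^*$. It can be placed in
$\binom n{j^*}\ge2^{j^*}>2^{m/2}$ ways.

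If $m\ge2j^*$, fix the positions of the blocks that are not medium. Place the medium blocks in
order of increasing size, each containing the first position not yet filled. When a block of
size $j$ other than the last is placed, at least $2j$ positions are unfilled. It thus has at
least $\binom{2j-1}{j-1}\ge2^{j-1}\ge2^{j/2}$ placements. Different choices give different
partitions, so $M(\phi)\ge2^{(m-j^*)/2}\ge2^{m/4}$. \hfill$\Box$

\section{--~~Proof of Corollary~\ref{cor:pairs}}
\label{ap:pairs}

The ratio $r_{il}\dfn(\theta_l/\theta_i)^{N_i-N_l}$ is symmetric in $i$ and $l$. Each
unordered pair of distinct letters appears in at most one $Y_t$. Hence
$\sum_t\ln Y_t\le\sum_{i<l}\sqrt{r_{il}}$. Moreover,
\[
 E\sqrt{r_{il}}=\big(1-\theta_i-\theta_l+2\sqrt{\theta_i\theta_l}\big)^n=(1-\delta_{il}^2)^n .
\]
The upper bound follows from Theorem~\ref{thm:mult}.

For the lower bound, let $\mathcal E_i\dfn\{N_{i+1}\ge\max(N_i,1)\}$. On $\mathcal E_i$ we
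have $r_{i,i+1}\ge1$. This term appears in the sum $Y_t$ that belongs to whichever of the two
letters is sorted first. Each $Y_t$ receives at most two such terms, and $\ln(1+c)\ge c/2$ for
$c=0,1,2$. Therefore $S_n\ge\frac12\sum_iP(\mathcal E_i)$.

Fix $i\in\mathcal I$, and write $\delta=\delta_{i,i+1}$. Let $\tilde P$ be the source in which
letters $i$ and $i+1$ both have probability
$\tilde\theta=\sqrt{\theta_i\theta_{i+1}}/(1-\delta^2)$, and all other probabilities are
divided by $1-\delta^2$. Then
\[
 \frac{P(X^n)}{\tilde P(X^n)}=(1-\delta^2)^ne^{-V},\qquad
 V\dfn\frac12(N_{i+1}-N_i)\ln\frac{\theta_i}{\theta_{i+1}} .
\]
Symmetry and $\tilde\theta\ge1/n$ give
$\tilde P(\mathcal E_i)\ge\frac12(1-e^{-2})>2/5$. The inequality $\ln x\le(x-1)/\sqrt x$ for
$x\ge1$, applied at $x=\sqrt{\theta_i/\theta_{i+1}}$, gives
$\ln(\theta_i/\theta_{i+1})\le2\delta/(\theta_i\theta_{i+1})^{1/4}$. Since
$\tilde E(N_{i+1}-N_i)^2=2n\tilde\theta$,
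\[
 \tilde EV^2\le\frac{2n\delta^2}{1-\delta^2}\le4n\delta^2 .
\]
By symmetry again, $\tilde E[V\mathbf 1_{\mathcal E_i}]=\frac12\tilde E|V|\le\sqrt n\,\delta$.
Jensen's inequality conditioned on $\mathcal E_i$ now yields
\[
 P(\mathcal E_i)\ge(1-\delta^2)^n\,\tilde P(\mathcal E_i)\,e^{-\tilde E[V\mid\mathcal E_i]}
 \ge\frac25(1-\delta^2)^ne^{-5\sqrt n\,\delta/2}.
\]
Summing over $i\in\mathcal I$ and using $\Delta_n\ge S_n$ proves the lower bound.
\hfill$\Box$

\section{--~~Proof of Lemma~\ref{lem:W}}
\label{ap:W}

Substituting $\ln j!=j\ln j-j+\gamma_j$ in \eqref{eq:F}, and using $\sum_jj\mu_j=n$,
\begin{equation}
 \label{eq:B}
 nH_\theta(X)-F_n=\sum_j\mu_j(\ln\mu_j+\gamma_j)-L-\gamma_n+B,\qquad
 B\dfn\sum_iE\left[N_i\ln\frac{N_i}{n\theta_i}\right].
\end{equation}
By \eqref{eq:stirling}, the first sum lies between $W$ and $W+\sum_j\mu_j/(12j)$.

To evaluate $B$, let $h_m=\sum_{r=1}^m1/r$, let $C_E$ be Euler's constant, and write
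$\ln j=h_{j-1}-C_E+\epsilon_j$. The standard bounds on the digamma function state that
\[
 \frac1{2j}\le\epsilon_j\le\frac1{2j}+\frac1{12j^2}.
\]
Let $N^{(m)}$ be binomial with $m$ trials and parameter $\theta_i$. Then
\[
 Eh_{N^{(m)}}-Eh_{N^{(m-1)}}=\theta_i\,E\frac1{N^{(m-1)}+1}=\frac{1-(1-\theta_i)^m}m .
\]
Summing over $m<n$,
\[
 Eh_{N^{(n-1)}}=h_{n-1}+\ln\theta_i+\tau_i,\qquad
 0\le\tau_i\dfn\sum_{m\ge n}\frac{(1-\theta_i)^m}m\le\frac{p_i(0)}{n\theta_i}.
\]
For any function $\varphi$,
$\sum_jp_i(j)\,j\varphi(j)=n\theta_iE\varphi(N^{(n-1)}+1)$. Applying this to
$\varphi(j)=h_{j-1}-C_E$,
\[
 E\left[N_i\ln\frac{N_i}{n\theta_i}\right]
 =\sum_jp_i(j)\,j\epsilon_j-n\theta_i\epsilon_n+n\theta_i\tau_i .
\]
Since $0<n\epsilon_n<1$, summing over $i$ gives
\[
 \frac L2-1\le B\le\frac L2+\sum_j\frac{\mu_j}{12j}+\sum_ip_i(0).
\]
Finally, $\sum_ip_i(0)+\sum_j\mu_j/(6j)\le\Xi$. Substitution in \eqref{eq:B} proves both
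bounds. \hfill$\Box$

\section{--~~Proof of Lemma~\ref{lem:normal}}
\label{ap:normal}

Let $\xi$ be a standard normal variable, and define the decreasing function $z(v)$ on $(0,1]$
by $P(|\xi|>z(v))=v$. For real $\kappa\in[\nu,2\nu]$, consider the source
\[
 n\theta_i=\sigma^2z_i^2,\qquad z_i\dfn z(i/\kappa),\quad1\le i<\kappa,\qquad
 \sigma^2\dfn\frac n{\sum_iz_i^2}.
\]
All estimates below are uniform in $\kappa$. Since $z^2$ is monotone with integral $1$, we
have $\sum_iz_i^2=(1+o(1))\kappa$. Thus $\sigma^2=(1+o(1))n/\kappa$, so $\sigma\to\infty$ and
$\sigma/\kappa\to0$.

For fixed $\eta>0$, at most $\eta\kappa+1$ letters have $z_i\le\eta$. Every other letter has
$E[1/(N_i+1)]\le1/(n\theta_i)\le1/(\sigma\eta)^2\to0$. Hence $\Xi=o(\kappa)$. Since
$0\le k-L\le\Xi$, it follows that $L=(1-o(1))\kappa$. Moreover, $L$ is continuous in $\kappa$,
because each new letter enters with probability zero. We have $L<\nu$ at $\kappa=\nu$, and
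$L>\nu$ at $\kappa=2\nu$. We can therefore fix $\kappa=(1+o(1))\nu$ such that $L=\nu$.

For $j\ge1$, the function $v\mapsto\Po_{\sigma^2z(v)^2}(j)$ is unimodal and at most
$(2\pi j)^{-1/2}$. With $s\dfn1/(1+2\sigma^2)$, its integral over $(0,1)$ is
\[
 E\frac{e^{-\sigma^2\xi^2}(\sigma\xi)^{2j}}{j!}=\binom{2j}j4^{-j}\sqrt s\,(1-s)^j
 \le\frac{e^{-sj}}{\sigma\sqrt{2\pi j}} .
\]
An interval of length $x$ contains at most $\kappa x+1$ of the points $i/\kappa$. Applying
this to the superlevel sets, the sum of the function over these points is at most $\kappa$
times its integral, plus its maximum.

The sequence $\gamma_m$ is concave, since $\gamma_{m+1}-\gamma_m=1-m\ln(1+1/m)$ decreases.
Thus $\gamma_n-\gamma_{n-j}\le j\gamma_n/n$, and \eqref{eq:binpo} gives
\[
 \sqrt{2\pi j}\,\mu_j\le e^{j\gamma_n/n}\left(\frac\kappa\sigma e^{-sj}+1\right).
\]
Take logarithms, multiply by $\mu_j$, and sum. Using $\ln(1+x)\le\sqrt x$,
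\[
 W\le\gamma_n+\nu\ln\frac\kappa\sigma-sn+\sqrt{\frac\sigma\kappa}\,\sum_j\mu_je^{sj/2}.
\]
Since $\sigma^2(e^{s/2}-1)\to1/4$, for large $n$,
\[
 \sum_j\mu_je^{sj/2}\le\sum_i\exp\left\{\sigma^2z_i^2(e^{s/2}-1)\right\}
 \le\sum_ie^{z_i^2/3}\le\kappa\,Ee^{\xi^2/3}=\sqrt3\,\kappa .
\]
The last term in the bound on $W$ is therefore $o(\nu)$. The lemma follows from
$\kappa/\sigma=(1+o(1))\nu^{3/2}/\sqrt n$ and $sn=(1/2+o(1))\nu$. \hfill$\Box$

\section{--~~Proof of Lemma~\ref{lem:bin}}
\label{ap:bin}

In bin $0$, $\sum_i\Po_{\lambda_i}(j)\le\sum_i\lambda_i/j!\le n/j!$ for $j\ge1$. Let
$J=\lceil\log_2n\rceil+1$, so that $\sum_{j>J}n/j!\le1$. Apply the union bound over the sets of
letters that have each count $j>J$. It shows that a profile $\phi$ has probability at most
$\prod_{j>J}(n/j!)^{\phi_j}/\phi_j!$. The sum of this product over $(\phi_j)_{j>J}$ is at most
$e$. Each of $\phi_1,\ldots,\phi_J$ takes at most $n+1$ values. Thus $\Sigma_0\le e(n+1)^J$.

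Now fix $b,c\ge1$, and let $\tau=2+\ln c$ and $r=\lceil17\tau\rceil$. We construct laws
$q_0,\ldots,q_{r+1}$ on the nonnegative integers, depending only on $b$ and $c$, such that
every $\lambda$ in bin $b$ satisfies
\begin{equation}
 \label{eq:cover}
 \Po_\lambda(j)\le\sum_{m=0}^{r+1}w_m(\lambda)\,q_m(j)\quad\text{for all }j\ge0,\qquad
 w_m(\lambda)\ge0,\qquad\sum_mw_m(\lambda)\le1+\frac2c .
\end{equation}
Let $j_0=b^2-\tau b$, and let $\Jset$ be the set of integers $j\ge0$ with
$j_0\le j\le(b+1)^2+\tau(b+1)$.

Below $\Jset$ we have $\Po_\lambda(j)\le\Po_{b^2}(j)$, and above $\Jset$ we have
$\Po_\lambda(j)\le\Po_{(b+1)^2}(j)$. A Poisson variable $N$ with mean $\beta^2\ge1$ satisfies
$Ee^{\pm(N-\beta^2)/\beta}\le e$, because $e^x-1-x\le x^2$ for $|x|\le1$. These two tails thus
have total mass at most $2e^{1-\tau}\le1/c$. Let $q_{r+1}$ be their normalized sum, and let
$w_{r+1}$ be their mass.

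For $j\in\Jset$, write
\[
 \Po_\lambda(j)=C_\lambda\,\Po_{b^2}(j)\,e^{v},\qquad v\dfn(j-j_0)\ln\frac\lambda{b^2},
\]
where $C_\lambda$ does not depend on $j$. Here $0\le v\le(2b+1)(\tau+1)\cdot2/b\le9\tau$. By
the Chernoff bound,
\[
 e^{-v}\sum_{m>r}\frac{v^m}{m!}\le e^{(e-1)v-r}\le e^{-\tau}\le\frac1{c+1}.
\]
Consequently, on $\Jset$,
\[
 \Po_\lambda(j)\le\left(1+\frac1c\right)C_\lambda
 \sum_{m=0}^r\frac{\ln^m(\lambda/b^2)}{m!}\,(j-j_0)^m\,\Po_{b^2}(j)
 \le\left(1+\frac1c\right)\Po_\lambda(j).
\]
For $m\le r$, let $q_m$ be supported on $\Jset$ and proportional there to
$(j-j_0)^m\Po_{b^2}(j)$. The middle expression is a nonnegative combination of these laws. By
the right inequality, its weights sum to at most $1+1/c$. This proves \eqref{eq:cover}.

Multiply \eqref{eq:cover} over the $c$ letters. The joint law of their counts is dominated by a
combination of the products $q_{m_1}\times\cdots\times q_{m_c}$, with total weight at most
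$(1+2/c)^c\le e^2$. The law of the profile under such a product depends only on the multiset
$\{m_1,\ldots,m_c\}$, and there are at most $(c+1)^{r+2}$ such multisets. Every profile law of
the bin is therefore at most $e^2$ times the sum of the same $(c+1)^{r+2}$ or fewer
probability laws. Hence $\Sigma(b,c)\le e^2(c+1)^{r+2}$, and $r+2\le17\ln c+37$.
\hfill$\Box$

\end{document}
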